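\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oe}{O(\ee^{-cN})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Local distributions of the quantum Toda and $q$-Toda chains\\ in the thermodynamic limit.}
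\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the law of the distance between two neighbours, and the law of the momentum of one particle, in the
periodic quantum Toda chain with infinitely many particles. Both are given by ratios of Fredholm determinants.
The formulae hold at every coupling, for the ground state and for all eigenstates of finite energy per particle,
and their finite size versions are exact up to exponentially small terms. They are the counterparts, for an interacting
chain, of the free fermion formulae of Gaudin and of Lenard. We also obtain the momentum distribution attached to
solutions of the modular Baxter equations of the $q$-Toda chain.
\end{abstract}

\section{Introduction.}

The periodic quantum Toda chain is the standard example of an integrable model which has no reference state and
so escapes the algebraic Bethe Ansatz. Its solution goes back to Gutzwiller \cite{Gu} and to Sklyanin's separation of variables
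\cite{Sk}. Gaudin and Pasquier \cite{GP} built its Baxter operator, and Kharchev and Lebedev \cite{KL} its eigenfunctions.
Completeness and unitarity were settled in \cite{An,Ko15}, and the quantisation conditions were put in the form of
integral equations in \cite{KT}. For the $q$-deformed chains this programme was started in \cite{KLS}. Babelon, Kozlowski and
Pasquier then constructed a modular invariant Baxter operator \cite{BKP1} and studied the resulting pair of Baxter equations \cite{BKP2}.
In every case, an eigenstate ends up being encoded in one entire function $q(\la)$.

Beyond the spectrum, one wants the correlation functions of the chain with infinitely many particles.
Separation of variables expresses them through integrals such as
\begin{equation}\label{sovint}
\int_{\R^{N-1}}\prod_{j<k}(\ga_j-\ga_k)\sinh\pi(\ga_j-\ga_k)\ \prod_j q(\ga_j)^2\,\ee^{\al\ga_j}\,\dd\ga_j ,
\end{equation}
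see \cite{Sm,Ba,Ko13}, and \cite{Lu} for the sinh-Gordon model. The large $N$ analysis of these integrals was put forward as a
problem in \cite{BGK,KoH}, where it is carried out for a model with a smooth potential in place of $-\ln q^2$. The actual
function $q$ oscillates, with a number of zeroes of order $N$ in bounded intervals. The thermodynamic limit has been taken within
separation of variables for the XXX spin $1/2$ chain \cite{NPT}, which can also be treated by the Bethe Ansatz. For the Toda
chain, Sutherland's asymptotic Bethe Ansatz predicts the averages of the conserved densities and of their currents \cite{Su,Sp}.
We know of no earlier formula, even conjectural, for the limiting law of a distance or of a momentum.

In this paper we determine these two laws. They are given by a Fredholm determinant and by one of its first minors. The kernel is a
one parameter deformation of the scattering kernel of the chain, and the state enters only through its occupation function.
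The first formula plays the role of Gaudin's level spacing formula \cite{Ga}, the second that of Lenard's formula for the
one-body density matrix \cite{Le}. Deformed scattering kernels of a similar kind occur in the conjecture of Negro and Smirnov \cite{NS}
on the one-point functions of the sinh-Gordon model.

There are three steps. Multiplying an eigenfunction by two exponential walls gives it a separated representation
with $N$ variables instead of $N-1$, which gives access to the distance between neighbours. Next, an argument of de Bruijn \cite{dB}
shows that the zeroes of $q$ are real. This leads to a quantitative form of the asymptotic Bethe Ansatz, which we use as a tool.
Finally, in Lagrange bases attached to the roots of the transfer matrix, the separated integrals become determinants of
a large diagonal matrix plus a smooth kernel, much like the Gaudin and Slavnov determinants of Bethe Ansatz models \cite{KBI}.

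Section \ref{S2} defines the models and states the results. Section \ref{S3} studies the Baxter equation of the Toda chain, and
Section \ref{S4} the two separated representations. The thermodynamic limit is taken in Section \ref{S5}. Section \ref{S6} deals with
the $q$-Toda chain. The ground state is identified in Appendix \ref{AA}. Appendices \ref{AB} and \ref{AC} collect what is needed on
Fredholm series and on special functions. Throughout, $c$ and $C$ are positive constants which may change from line to line.

\section{The models and the main results}\label{S2}

\subsection{The Toda chain and its eigenstates}

Let $N\ge2$, $p_j=-\ii\partial_{x_j}$ and
\[
\op H=\sum_{j=1}^N\Big(\frac{p_j^2}{2}+\ee^{-r_j}\Big),\qquad r_j=x_{j+1}-x_j,\qquad x_{N+1}=x_1+L,\qquad L=N\nu .
\]
Planck's constant and the coupling constant can be absorbed in the mean spacing $\nu\in\R$. We put $\kappa=\ee^{-L/2}$ and
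\[
\op L_j(\la)=\begin{pmatrix}\la-p_j&\ee^{-x_j}\\-\ee^{x_j}&0\end{pmatrix},\qquad
\op L_N\cdots\op L_1=\begin{pmatrix}\op A&\op B\\ \op C&\op D\end{pmatrix},\qquad
\op t(\la)=\op A(\la)+\kappa^2\op D(\la).
\]
The coefficients of $\op A,\op B,\op C,\op D$ are formally symmetric, and those of $\op t$ commute.

An \emph{eigenstate} is a joint eigenfunction $\psi$ of $\op t(\la)$ with $\psi(x+a\one)=\ee^{\ii ka}\psi(x)$, where $k\in\R$ and
$\one=(1,\dots,1)$, normalised in $L^2(\R^{N-1})$ at $x_N=0$. At fixed $k$ the potential is confining. Hence the eigenstates form a basis and
decay faster than any exponential of the relative coordinates \cite[Section XIII.14]{RS}. By elliptic estimates, so do their derivatives.
The eigenvalue
\[
t(\la)=\prod_{j=1}^N(\la-\tau_j)
\]
has real coefficients. The total momentum is $k=\sum\tau_j$ and the energy is $\frac12\sum\tau_j^2$. We shall see that the $\tau_j$ are real and
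that $t$ determines $\psi$ up to a phase. By cyclic symmetry, the laws of $r_j$ and $p_j$ in the state $\psi$ are then independent of $j$.
We write $r=r_N$, $p=p_N$, $\langle\cdot\rangle$ for the expectation in $\psi$, and
\[
\rho_N=\frac1N\sum_{j=1}^N\delta_{\tau_j}.
\]

\subsection{The kernels}

The symbol $\fint$ denotes half the sum of the integrals over two horizontal lines, one slightly above and one slightly below $\R$. For real $\la$ let
\begin{equation}\label{kernels}
T(\la)=2\Re\frac{\Gamma'}{\Gamma}(1+\ii\la),\qquad
R_\al(\la)=\fint\frac{h_\al(x)}{x-\la}\,\dd x,\qquad h_\al(x)=\ee^{\al x}\big(\coth\pi x-1\big).
\end{equation}
Here $0<\Re\al<2\pi$, and $R_\al$ extends by continuity to $\al\in\ii\R\setminus\{0\}$. For real $\al$ one has (Appendix \ref{AC})
\begin{equation}\label{series}
R_\al(\la)=\sum_{n\ge1}\Big(\frac{\ee^{\ii\al n}}{n+\ii\la}+\frac{\ee^{-\ii\al n}}{n-\ii\la}\Big).
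\end{equation}
When used as kernels, $T$ and $R_\al$ stand for $T(\la-\mu)$ and $R_\al(\la-\mu)$. Given a finite measure $m$, a kernel $K(\la,\mu)$ and a
function $u(\mu)$, the Fredholm determinant and its first minor are
\begin{equation}\label{fred}
\cD_m[K]=\sum_{n\ge0}\frac1{n!}\int\det\big[K(\la_a,\la_b)\big]_{a,b=1}^n\prod_{a=1}^n m(\dd\la_a),\qquad
\cM_m[K;u]=\cD_m[K+u]-\cD_m[K].
\end{equation}
To a probability measure $\rho$ with finite second moment we attach
\begin{equation}\label{meas}
d_\rho=\nu+T*\rho,\qquad m_\rho(\dd\la)=\frac{\rho(\dd\la)}{d_\rho(\la)},\qquad \cN_\rho=\cM_{m_\rho}[-T;1],
\end{equation}
provided that $\inf d_\rho>0$. In the language of the Bethe Ansatz, $d_\rho/2\pi$ is the density of states, and the density of
$2\pi m_\rho$ is the occupation function.

\subsection{The results for the Toda chain}

Define
\begin{equation}\label{FP}
F_\rho(\al)=\frac{\cD_{m_\rho}[R_\al]}{\cN_\rho},\qquad
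P_\rho(\al)=\frac{\cM_{m_\rho}[R_\al;\ee^{-\al\mu}]}{\cN_\rho},
\end{equation}
and let $K_0$ be the Macdonald function.

\begin{theorem}\label{T1}
Fix $\nu\in\R$ and $E>0$. There are $c>0$ and $N_0$ such that, for $N\ge N_0$ and every eigenstate of energy at most $EN$,
the $\tau_j$ are real, $d_{\rho_N}\ge c$, $\cN_{\rho_N}\ge c$, and
\begin{align}
\Big\langle 2K_0\Big(4\sin\frac\al2\;\ee^{-r/2}\Big)\Big\rangle&=F_{\rho_N}(\al)+\Oe, &&0<\Re\al<2\pi,\label{main1}\\
\big\langle\ee^{-\al p}\big\rangle&=P_{\rho_N}(\al)+\Oe, &&\al\in\ii\R\setminus\{0\}.\label{main2}
\end{align}
The remainders are uniform in the state and locally uniform in $\al$.

If $\rho_N\to\rho$ weakly along a sequence of such eigenstates, then \eqref{main1} and \eqref{main2} converge to $F_\rho(\al)$ and $P_\rho(\al)$.
The laws of $r$ and $p$ converge weakly, and their limits are determined by these two functions.
\end{theorem}

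By the energy bound, every such sequence has a subsequence along which $\rho_N$ converges. For the ground state the limit
solves Sutherland's equation \cite{Su}, and the formulae become fully explicit.

\begin{theorem}\label{T2}
For every $\nu\in\R$ there is exactly one pair formed by a number $\Lambda>0$ and a probability density $\rho$ on $[-\Lambda,\Lambda]$ such that $d_\rho>0$ on $\R$ and
\begin{equation}\label{suth}
2\pi\rho(\la)=\nu+\int_{-\Lambda}^{\Lambda}T(\la-\mu)\rho(\mu)\,\dd\mu,\qquad|\la|\le\Lambda .
\end{equation}
For the ground states, Theorem \ref{T1} applies and $\rho_N\to\rho$. Thus the limiting laws are given by \eqref{FP} with
$m_\rho=\dd\la/2\pi$ on $[-\Lambda,\Lambda]$.
\end{theorem}

Formula \eqref{main1} has a simple meaning. Let $\xi$ be the logarithm of the product of two independent standard exponential variables.
Then $\mathbb P(\xi>u)=2\ee^{u/2}K_1(2\ee^{u/2})$, so that
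\begin{equation}\label{gumbel}
2K_0\Big(4\sin\frac\al2\;\ee^{-r/2}\Big)=\mathbb E\,(r+\xi-s)_+,\qquad s=2\ln\Big(2\sin\frac\al2\Big).
\end{equation}
When $\al$ runs through $(0,\pi]\cup(\pi+\ii\R_+)$, the variable $s$ runs through $\R$. The limiting density of $r+\xi$ is therefore
$\partial_s^2F_\rho$, just as Gaudin's spacing density is the second derivative of the sine kernel determinant. The sine kernel itself appears
at large distances: for $a\to+\infty$, residues give $R_{\pi+\ii a}(\la)=\ii\pi\ee^{\ii a\la}/\sinh\pi\la-\ii/\la+O(\ee^{-a/2})$, whose leading
term on the scale $\la\sim1/a$ is $-2\ee^{\ii a\la/2}\sin(a\la/2)/\la$.

\subsection{The result for the $q$-Toda chain}\label{S24}

Let $\om_1,\om_2>0$ and $\Om=\om_1+\om_2$. By modular invariance we may order the periods so that $\om_1\le\om_2$.
The Baxter equations of \cite{BKP1} are
\begin{equation}\label{qbax}
\begin{aligned}
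t(\la)q(\la)&=\kappa\big(\ii^Nq(\la+\ii\om_1)+\ii^{-N}q(\la-\ii\om_1)\big),& t(\la)&=\prod_{j=1}^N2\sinh\frac{\pi}{\om_2}(\la-\tau_j),\\
\wt t(\la)q(\la)&=\wt\kappa\big(\ii^Nq(\la+\ii\om_2)+\ii^{-N}q(\la-\ii\om_2)\big),&\wt t(\la)&=\prod_{j=1}^N2\sinh\frac{\pi}{\om_1}(\la-\wt\tau_j),
\end{aligned}
\end{equation}
where now $\kappa=\ee^{-N\nu\om_1/2}$ and $\wt\kappa=\ee^{-N\nu\om_2/2}$. In the notation of \cite{BKP1}, $\nu=2\pi\kappa_1/\om_1\om_2$.
We call \emph{Baxter state} a solution such that
\begin{itemize}
\item[i)] $q\ne0$ is entire, and real on $\R$;
\item[ii)] $\ii^{-N}t(x+\ii\om_2/2)>0$ and $\ii^{-N}\wt t(x+\ii\om_1/2)>0$ for real $x$;
\item[iii)] $|q(x+\ii y)|\le C\ee^{-b(\Om-2|y|)|x|}$ for $|y|\le\Om$, where $b=N\pi/(2\om_1\om_2)$ and $C$ may depend on the solution.
\end{itemize}
Condition ii) holds when the eigenvalues of the Hamiltonians and of their duals are positive, and iii) is the growth of the Gaussian
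asymptotic solutions of \eqref{qbax}. Put
\[
I(\al)=\int_{\R^{N-1}}\prod_{j<k}\sinh\frac{\pi}{\om_1}(\ga_j-\ga_k)\sinh\frac{\pi}{\om_2}(\ga_j-\ga_k)\ \prod_jq(\ga_j)^2\ee^{\al\ga_j}\dd\ga_j .
\]
In the separated representation of \cite{KLS}, which is unitary by \cite{SS}, the momentum of the last particle is
$2\pi(\sum\tau_j-\sum\ga_j)/\om_1\om_2$. Thus the left hand side of \eqref{main3} below is its characteristic function, up to this scale factor.
For this model the kernels \eqref{kernels} are replaced by
\begin{equation}\label{qkernels}
T(\la)=2\Re\frac{\mathcal S'}{\mathcal S}(\om_1+\ii\la),\qquad R_\al(\la)=\fint\ell(x-\la)\,h_\al(x)\,\dd x,
\end{equation}
where $\mathcal S$ is the double sine function of Appendix \ref{AC} and
\[
\ell(x)=\frac{\pi}{\om_2}\Big(\coth\frac{\pi x}{\om_2}+1\Big),\qquad h_\al(x)=\frac{\ee^{\al x}}{\om_1}\Big(\coth\frac{\pi x}{\om_1}-1\Big).
\]
With these kernels, $d_\rho$, $\cN_\rho$ and $P_\rho$ are defined by \eqref{meas} and \eqref{FP}.

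\begin{theorem}\label{T3}
The roots $\tau_j$ of a Baxter state are real. Fix $\om_1,\om_2,\nu$ and $E$. There are $c>0$ and $N_0$ such that, for $N\ge N_0$ and every Baxter state with
$\sum_j\cosh(2\pi\tau_j/\om_2)\le EN$, one has $d_{\rho_N}\ge c$, $\cN_{\rho_N}\ge c$ and
\begin{equation}\label{main3}
\ee^{-\al\sum\tau_j}\,\frac{I(\al)}{I(0)}=P_{\rho_N}(\al)+\Oe,
\end{equation}
locally uniformly in $\al\in\ii\R$. If $\rho_N\to\rho$ weakly, then \eqref{main3} converges to $P_\rho(\al)$.
\end{theorem}

Theorem \ref{T3} is a statement about solutions of \eqref{qbax}. The existence and completeness of Baxter states for the $q$-Toda chain are not addressed here.
Theorems \ref{T1} and \ref{T2} concern the Hamiltonian itself and carry no such proviso.

\section{The Baxter equation of the Toda chain}\label{S3}

\subsection{Analytic properties of the solution}

Let $t=\prod(\la-\tau_j)$ have real coefficients. Denote by $\cQ$ the space of entire solutions of
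\begin{equation}\label{bax}
t(\la)q(\la)=\kappa\big(\ii^Nq(\la+\ii)+\ii^{-N}q(\la-\ii)\big)
\end{equation}
which satisfy, on each horizontal strip and for some $C$ and $M$,
\begin{equation}\label{growth}
|q(\la)|\le C(1+|\la|)^M\ee^{-N\pi|\Re\la|/2}.
\end{equation}
For $q\in\cQ\setminus\{0\}$ we introduce
\begin{equation}\label{gva}
g(\la)=\kappa^{\ii\la}\prod_{j}\Gamma\big(-\ii(\la-\tau_j)\big),\qquad v=\frac qg,\qquad\fa(\la)=(-1)^N\frac{q(\la-\ii)}{q(\la+\ii)}.
\end{equation}
Since $\kappa\,\ii^Ng(\la+\ii)=t(\la)g(\la)$, equation \eqref{bax} can be written in the two forms
\begin{equation}\label{vrec}
v(\la)=\big(1+\fa(\la)\big)v(\la+\ii),\qquad v(\la)=v(\la+\ii)+\eta(\la)v(\la-\ii),\quad\eta(\la)=\frac{\kappa^2}{t(\la)t(\la-\ii)}.
\end{equation}

\begin{lemma}\label{L1}
The space $\cQ$ has dimension at most one. If it is not zero, it is spanned by a function $q$ which is real on $\R$ and for which $v$ tends to a constant $v_\infty$ of modulus one
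as $\Im\la\to+\infty$. The zeroes of $tq$ are then real and simple, and $|\fa|<1$ for $\Im\la>0$.
\end{lemma}

\begin{proof}
On a half-plane $\Im\la\ge y_0$ one has $\sum_{n\ge0}|\eta(\la+\ii n)|\le C/|\la|$. By \eqref{growth} and Stirling's formula,
$|v|\le C(1+|\Re\la|)^M$ on the strip $|\Im\la-y_0|\le1$. The second recursion in \eqref{vrec} propagates this bound to the half-plane. It also shows that
$v(\la+\ii n)$ converges as $n\to\infty$. The limit is holomorphic, $\ii$-periodic and of polynomial growth, hence a constant $v_\infty$. Thus
\[
v(\la)=v_\infty+\sum_{n\ge0}\eta(\la+\ii n)\,v(\la+\ii n-\ii).
\]
Each use of this identity lowers $M$ by one on a smaller half-plane, until $v$ is bounded. Then $v\to v_\infty$ uniformly as $\Im\la\to+\infty$.

Suppose that $v_\infty=0$. Then $s(y)=\sup_{\Im\la\ge y}|v|$ satisfies $s(y)\le Cs(y-1)/y$. As $\ln s$ is convex by the three lines theorem,
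$v$ must vanish. So $q\mapsto v_\infty$ is injective on $\cQ$. Since $\cQ$ is stable under $q\mapsto\overline{q(\bar\la)}$, we may normalise $q$ as stated.

It follows that $q$ has order at most one, and that $\Delta=\sup|\Im z|$, taken over its zeroes $z$, is finite. It does have zeroes, since otherwise it would be an exponential.
Hadamard's factorisation gives
\[
|\fa(\la)|^2=\prod_z\frac{|(\la-\ii-z)(\la-\ii-\bar z)|}{|(\la+\ii-z)(\la+\ii-\bar z)|}.
\]
We now follow \cite{dB}. For $\la=x+\ii y$, the square of the denominator of a factor exceeds the square of its numerator by
\[
8y\big((x-\Re z)^2+y^2+1-(\Im z)^2\big).
\]
If $y>0$ and $y^2+1>\Delta^2$, we get $q(\la+\ii)\ne0$ and $|\fa(\la)|<1$. Hence $t(\la)q(\la)=\kappa\,\ii^Nq(\la+\ii)(1+\fa(\la))$ does not vanish there.
This forces $\Delta=0$, and then $tq$ has no zero off the real axis. On $\R$ we have $\fa=\ee^{\ii\theta}$, with
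\begin{equation}\label{dsum}
d(x):=\theta'(x)=-2\Im\frac{q'}{q}(x+\ii)=\sum_z\frac{2}{1+(x-z)^2}>0 .
\end{equation}
The zeroes of $1+\fa$ are therefore simple.
\end{proof}

\subsection{Estimates at large $N$}

Let $S(\la)=\prod_j\sinh\pi(\la-\tau_j)$ and $\cW(\la)=v(\la+\ii)\,\overline{v(\bar\la+\ii)}$. The square of \eqref{bax} reads
$t^2q^2=\kappa^2q(\la+\ii)q(\la-\ii)(2+\fa+\fa^{-1})$. With $\Gamma(1+\ii x)\Gamma(1-\ii x)=\pi x/\sinh\pi x$, this gives the exact identity
\begin{equation}\label{weight}
q^2\,t\,S=2\pi^N\varpi,\qquad\varpi=\tfrac12\cW\,(1+\fa)+\tfrac12\cW\,(1+\fa^{-1}).
\end{equation}
We also put $\chi(x)=N^{-1}\sum_j(1+(x-\tau_j)^2)^{-1}$, so that $\chi\le1$ and $\int\chi=\pi$.

\begin{lemma}\label{L2}
Let $\nu\ge\nu_0$ and let $q$ be as in Lemma \ref{L1}. There are $c,C,N_0$ depending only on $\nu_0$ such that, for $N\ge N_0$,
\begin{gather}
|\fa(\la)|+|v(\la)-v_\infty|\le C\ee^{-cN}\chi(\Re\la)\qquad\text{for }\Im\la\ge\tfrac12,\label{small}\\
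d\ge cN,\qquad d=Nd_{\rho_N}+\Oe\qquad\text{on }\R .\label{dform}
\end{gather}
In particular $|\cW(\la)-1|\le C\ee^{-cN}\chi(\Re\la)$ for $|\Im\la|\le\frac12$.
\end{lemma}

\begin{proof}
Choose $Y\ge2$ with $\ee^{-\nu_0/2}\le Y/\ee$. From \eqref{vrec} one gets $\fa(\la)=\eta(\la)(1+\fa(\la))(1+\fa(\la-\ii))$. Since $|\fa|<1$ in the upper half-plane, for $s\ge Y$ we have
\begin{equation}\label{high}
\big|\fa\big(x+\ii(s+1)\big)\big|\le4\ee^{-2N}\Pi_s(x),\qquad\Pi_s(x)=\prod_j\frac{Y^2}{(x-\tau_j)^2+s^2}.
\end{equation}
The geometric mean $\Pi_s^{1/N}$ is at most $(Y/s)^2$, and also at most $Y^2\chi$. On the other hand,
\[
-\ln|\fa(x+\ii y)|=\sum_zf_y(x-z),\qquad f_y(u)=\frac12\ln\frac{u^2+(y+1)^2}{u^2+(y-1)^2}.
\]
There is $\vartheta\in(0,1)$, depending only on $Y$, such that $f_y\ge\vartheta f_{Y+1}$ for $\frac12\le y\le Y+1$, and
$2/(1+u^2)\ge\vartheta f_{Y+1}(u)$. By \eqref{dsum} and \eqref{high}, the second inequality gives $d\ge\vartheta(2N-\ln4)$.
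When $N\vartheta\ge1$, the first one gives $|\fa(x+\ii y)|\le4Y^2\ee^{-2\vartheta N}\chi(x)$ for $\frac12\le y\le Y+1$.
For larger $y$ we use \eqref{high} with $\Pi_s\le Y^2\chi\,(Y/s)^{2N-2}$. Altogether,
\[
\sum_{n\ge0}|\fa(\la+\ii n)|\le C\ee^{-cN}\chi(\Re\la),\qquad\Im\la\ge\tfrac12 .
\]
This proves \eqref{small}, because $v(\la)=v_\infty\prod_{n\ge0}(1+\fa(\la+\ii n))$. Finally, inserting $q=gv$ in \eqref{dsum} gives
\begin{equation}\label{dexact}
d(x)=L+\sum_jT(x-\tau_j)-2\,\partial_x\arg v(x+\ii),
\end{equation}
and the last term is $\Oe$ by Cauchy's estimate.
\end{proof}

\section{The two separated representations}\label{S4}

\subsection{The Whittaker transform}

The eigenfunctions of the open chain are given by Givental's integral \cite{Gi} over an array $(x_{n,j})_{1\le j\le n\le N}$ whose top row $x_{N,j}=x_j$ is fixed:
\[
\Psi_\ga(x)=\int\exp\Big\{\ii\sum_{n=1}^N\ga_n\Big(\sum_jx_{n,j}-\sum_jx_{n-1,j}\Big)
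-\sum_{j\le n<N}\big(\ee^{x_{n+1,j}-x_{n,j}}+\ee^{x_{n,j}-x_{n+1,j+1}}\big)\Big\}\prod_{j\le n<N}\dd x_{n,j}.
\]
One reads off that $\Psi_\ga$ is entire in $\ga$ and that $\overline{\Psi_\ga}=\Psi_{-\bar\ga}$. Also $|\Psi_\ga|\le\Psi_{\ii\Im\ga}$, and $\Psi_\ga$ and its derivatives
grow at most exponentially in $x$. We use the following known facts \cite{KL,GKLO,Ko15}. The function $\Psi_\ga$ is symmetric in $\ga$, and
\begin{equation}\label{ABC}
\op A(\la)\Psi_\ga=\prod_j(\la-\ga_j)\,\Psi_\ga,\qquad\op B(\ga_j)\Psi_\ga=\ii^{N-1}\Psi_{\ga+\ii e_j},\qquad\op C(\ga_j)\Psi_\ga=\ii^{-N-1}\Psi_{\ga-\ii e_j},
\end{equation}
where $(e_j)$ is the canonical basis. Up to a constant, $f\mapsto\int\Psi_{-\ga}f$ is a unitary map from $L^2(\R^N)$ onto the symmetric functions in $L^2(\R^N,\mu_N\dd\ga)$, where
\[
\mu_N(\ga)=\prod_{j<k}(\ga_j-\ga_k)\sinh\pi(\ga_j-\ga_k).
\]

\subsection{The representation with $N$ variables}

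We multiply an eigenstate by the two walls
\[
w(x)=\exp\big(-\kappa\,\ee^{x_N}-\kappa\,\ee^{-x_1}\big).
\]
The product $\varphi=w\psi$ and its derivatives decay faster than any exponential on $\R^N$.

\begin{prop}\label{P1}
For the eigenvalue $t$ of $\psi$, the space $\cQ$ is not zero, and
\begin{equation}\label{fact}
\Phi(\ga):=\int_{\R^N}\Psi_{-\ga}(x)\,w(x)\psi(x)\,\dd x=\mathrm{const}\cdot\prod_{j=1}^Nq(\ga_j).
\end{equation}
In particular $t$ determines $\psi$ up to a phase. For $0<\Re\al<2\pi$, and with $C_1$ independent of $\al$,
\begin{equation}\label{bond}
\Big\langle2K_0\Big(4\sin\frac\al2\;\ee^{-r/2}\Big)\Big\rangle=C_1\,\ee^{-(\al-\pi)k}\int_{\R^N}\mu_N(\ga)\prod_{j=1}^Nq(\ga_j)^2\ee^{(\al-\pi)\ga_j}\dd\ga_j .
\end{equation}
\end{prop}

\begin{proof}
Conjugation by $w$ only affects the two extreme Lax matrices:
\[
w\op L_Nw^{-1}=\begin{pmatrix}1&-\ii\kappa\\0&1\end{pmatrix}\op L_N,\qquad w\op L_1w^{-1}=\op L_1\begin{pmatrix}1&0\\-\ii\kappa&1\end{pmatrix}.
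\]
Hence $w\op Aw^{-1}=\op A-\ii\kappa(\op B+\op C)-\kappa^2\op D$ and $w\op Dw^{-1}=\op D$. The operator $\op D$ drops out of $w\op tw^{-1}$, and
\[
\big(\op A(\la)-\ii\kappa\op B(\la)-\ii\kappa\op C(\la)\big)\varphi=t(\la)\varphi .
\]
Take $\ga$ real and $\la=\ga_j$, and integrate against $\overline{\Psi_\ga}$. By \eqref{ABC},
\[
t(\ga_j)\Phi(\ga)=\kappa\big(\ii^N\Phi(\ga+\ii e_j)+\ii^{-N}\Phi(\ga-\ii e_j)\big).
\]
This extends to complex $\ga$, since $\Phi$ is entire.

We next check \eqref{growth} in the variable $\ga_N$. Write $\Phi$ as an integral over the whole array, top row included. The integrand is analytic under the translation
$x\to x+\ii\sigma\one$ of the top row, which multiplies $\psi$ by $\ee^{-k\sigma}$. For $|\sigma|<\pi/2$ we may shift the contour in this direction, and we gain the factor $\ee^{N\sigma\ga_N}$.
Each double exponential $\exp(-\ee^{z})$ of the array or of the walls then has modulus at most
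\[
\exp(-\ee^z\cos\sigma)\le C_m(\cos\sigma)^{-m}\ee^{-mz_+},
\]
for any $m$. The inequalities $x_1\ge0\ge x_N$ and $x_{n+1,j}\le x_{n,j}\le x_{n+1,j+1}$ have only the zero solution. So the sum of the $z_+$ is at least $c$ times the norm of the array, minus a constant.
For $m$ large the integral converges, uniformly for bounded $\Im\ga$, and $|\Phi|\le C(\cos\sigma)^{-M}\ee^{N\sigma\Re\ga_N}$.
We obtain \eqref{growth} by taking $|\sigma|=\pi/2-(1+|\ga_N|)^{-1}$, with the sign opposite to that of $\Re\ga_N$.

Thus $\Phi$ belongs to $\cQ$ as a function of $\ga_N$. It is symmetric, and it is not zero by unitarity. Lemma \ref{L1} now gives \eqref{fact}.

For real $a$, the transform of $\varphi(x+a\one)=\ee^{\ii ka}\psi(x)w(x+a\one)$ is $\ee^{\ii a\sum\ga_j}\Phi$. By unitarity,
$\int\mu_N|\Phi|^2\ee^{\ii a(\sum\ga_j-k)}\dd\ga$ is proportional to $\int|\psi(x)|^2w(x)w(x+a\one)\dd x$. In the latter, the integral along $\one$ is
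\[
\int_\R\exp\big(-\kappa(1+\ee^{a})\ee^{x_N+y}-\kappa(1+\ee^{-a})\ee^{-x_1-y}\big)\dd y=2K_0\Big(4\cosh\frac a2\;\ee^{-r/2}\Big).
\]
This is \eqref{bond} for $\al=\pi+\ii a$. Both sides are holomorphic on $0<\Re\al<2\pi$, the right one by \eqref{growth}.
\end{proof}

\subsection{The representation with $N-1$ variables}

The second representation is Sklyanin's. The next statement is a consequence of An's theorem \cite{An}. We give a short proof in our conventions.

\begin{prop}\label{P2}
For $N\ge N_0$ and $|\Re\al|<2\pi$, the average $\langle\ee^{-\al p}\rangle$ equals $C_2\,\ee^{-\al k}$ times the integral \eqref{sovint}, with $C_2$ independent of $\al$.
\end{prop}

\begin{proof}
Let primes refer to the first $N-1$ sites, so that $\op t=(\la-p_N)\op A'+\ee^{-x_N}\op C'-\kappa^2\ee^{x_N}\op B'$. Put
\[
\Phi'(\ga)=\kappa^{\ii\sum\ga_j}\int_{\R^{N-1}}\Psi'_{-\ga}(x')\,\psi(x',0)\,\dd x' .
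\]
By \eqref{ABC}, $\Phi'$ solves \eqref{bax} in each variable. Let $f$ denote it as a function of one variable, the others being real. It is entire and bounded on horizontal strips.
The function $f(\la+\ii)q(\la)-f(\la)q(\la+\ii)$ is $2\ii$-periodic and decays, so it vanishes. Thus $f/q$ is $\ii$-periodic. It is entire because the zeroes of $q$ are real.
By \eqref{small} it grows at most exponentially on $1\le\Im\la\le2$, so it is a Laurent polynomial in $\ee^{2\pi\la}$.

By unitarity, $\int|f(\la)|^2\ee^{(N-2)\pi|\la|}\dd\la$ is finite for almost all values of the other variables. On $\R$ we have $\varpi=\cW(1+\cos\theta)$.
Its mean over any unit interval is at least $1/2$ for large $N$, by an integration by parts, since $\theta'\ge cN$ and $|\theta''|\le\theta'$ by \eqref{dsum}.
In view of \eqref{weight}, a non-constant Laurent polynomial would make the integral diverge. Hence $\Phi'$ is proportional to $\prod q(\ga_j)$.
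It remains to note that $p=k-\sum_{j<N}p_j$ acts on $\Phi'$ as multiplication by $k-\sum\ga_j$.
\end{proof}

\section{The thermodynamic limit}\label{S5}

\subsection{A determinant representation}

In this section $N\ge N_0$. For $0<\Re\al<2\pi$ define the $N\times N$ matrix
\[
G_{jl}(\al)=\int_\R\varpi(\ga)\,\frac{h_\al(\ga-\tau_l)}{\ga-\tau_j}\,\dd\ga .
\]
The integrand is regular, because $\varpi$ has double zeroes at the $\tau_j$. Let $u$ be the row vector $(\ee^{-\al\tau_l})$, and regard $\one$ as a column vector. Then, with constants independent of $\al$,
\begin{equation}\label{dets}
\Big\langle2K_0\Big(4\sin\frac\al2\;\ee^{-r/2}\Big)\Big\rangle=C_3\det G,\qquad\big\langle\ee^{-\al p}\big\rangle=C_4\big(\det(G+\one u)-\det G\big).
\end{equation}

Indeed, $\mu_n$ is proportional to the product of two determinants. One is built on a basis of the polynomials of degree less than $n$, and the other on a basis of the span of
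$\ee^{(2a-n-1)\pi\ga}$, $1\le a\le n$. By Andr\'eief's identity, the $n$-fold integral is the determinant of the pairing between these two bases.

For $n=N$ we take the bases $t(\ga)/(\ga-\tau_j)$ and $S(\ga)/\sinh\pi(\ga-\tau_l)$. Since $h_\al(x)=\ee^{(\al-\pi)x}/\sinh\pi x$, equations \eqref{bond} and \eqref{weight} give the first formula.

For $n=N-1$ the two spaces consist of the combinations of $t(\ga)/(\ga-\tau_j)$, respectively of $S(\ga)(\coth\pi(\ga-\tau_l)-1)$, whose coefficients add up to zero.
The pairing is proportional to the restriction of $Z_{jl}=G_{jl}\ee^{\al\tau_l}$ to these hyperplanes. By Appendix \ref{AB} its determinant is
$\det(Z+\one\one^t)-\det Z=\ee^{\al k}(\det(G+\one u)-\det G)$. Proposition \ref{P2} gives the second formula.

\begin{lemma}\label{L3}
Let $d_j=d(\tau_j)\cW(\tau_j)$. Then
\begin{equation}\label{Gform}
G_{jl}(\al)=d_j\delta_{jl}+R_\al(\tau_j-\tau_l)+\varepsilon_{jl}(\al),
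\end{equation}
where $\varepsilon_{jl}$ is continuous on $0\le\Re\al\le2\pi$ and is $\Oe$, uniformly in $j,l$ and locally uniformly in $\al$.
\end{lemma}

\begin{proof}
Split $\varpi$ into the two terms of \eqref{weight}. Each has a simple zero at every $\tau_j$, where $\fa=-1$ and $\fa'=-\ii d$. Move the contour to $\R+\ii/2$ in the first term and to
$\R-\ii/2$ in the second. For $j\ne l$ no pole is met. For $j=l$ the two integrands have a simple pole at $\tau_j$, with residues $\mp\ii d_j/2\pi$. We start from principal values, and each half residue
contributes $d_j/2$. This gives \eqref{Gform} with
\[
\varepsilon_{jl}=\frac12\sum_\pm\int_{\R\pm\ii/2}\big(\cW(1+\fa^{\pm1})-1\big)\frac{h_\al(\ga-\tau_l)}{\ga-\tau_j}\,\dd\ga .
\]
On these lines the fraction is bounded for $0\le\Re\al\le2\pi$. The bracket is at most $C\ee^{-cN}\chi$, by Lemma \ref{L2} and $|\fa^{-1}(\la)|=|\fa(\bar\la)|$.
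\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $m'=\sum_j\delta_{\tau_j}/d_j$, and view $\varepsilon$ as a kernel on the $\tau_j$. By Lemma \ref{L3}, the two averages in \eqref{dets} are constant multiples of
\[
\cD_{m'}[R_\al+\varepsilon(\al)]\qquad\text{and}\qquad\cM_{m'}[R_\al+\varepsilon(\al);\ee^{-\al\mu}].
\]
We find the constants by letting $\al\downarrow0$ at fixed $N$. The first average is then $-2\ln\al+O(1)$, and the second tends to $1$. On the other hand, by \eqref{smallalpha},
$R_\al+2\ln\al+2\ga_E\to-T$, where $\ga_E$ is Euler's constant. By \eqref{rankone}, both constants equal $1/\cN'$ with $\cN'=\cM_{m'}[-T+\varepsilon(0);1]$. We arrive at the exact formulae
\begin{equation}\label{exact}
\Big\langle2K_0\Big(4\sin\frac\al2\;\ee^{-r/2}\Big)\Big\rangle=\frac{\cD_{m'}[R_\al+\varepsilon(\al)]}{\cN'},\qquad
\big\langle\ee^{-\al p}\big\rangle=\frac{\cM_{m'}[R_\al+\varepsilon(\al);\ee^{-\al\mu}]}{\cN'}.
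\end{equation}
The second extends by continuity to $\al\in\ii\R\setminus\{0\}$.

By Lemma \ref{L2}, $d_{\rho_N}\ge c$ and $m'=(1+\Oe)m_{\rho_N}$. The energy bound gives $\int(1+\la^2)\,m_{\rho_N}(\dd\la)\le C$.
The kernel $R_\al$ is bounded and $T$ grows logarithmically. Hence Appendix \ref{AB}, with the weight $(1+|\la|)^{1/2}$, allows us to drop $\varepsilon$ and to replace $m'$ by $m_{\rho_N}$
in the three determinants, at a cost $\Oe$. Since $d_{\rho_N}(\la)\le C(1+|\la|)$, inequality \eqref{lower} gives $\cN_{\rho_N}\ge m_{\rho_N}(\R)\ge c$. This proves \eqref{main1} and \eqref{main2}.

If $\rho_N\to\rho$, then $d_{\rho_N}\to d_\rho$ locally uniformly, so $m_{\rho_N}\to m_\rho$ weakly. By Appendix \ref{AB} the determinants converge.
Cyclic symmetry gives $\langle p^2\rangle\le2E$, $\langle\ee^{-r}\rangle\le E$ and $\langle r\rangle=\nu$, so the laws of $p$ and $r$ are tight.
The law of $p$ converges because its characteristic function does. By \eqref{gumbel}, the convex functions $s\mapsto\langle\mathbb E(r+\xi-s)_+\rangle$ converge pointwise. Their derivatives then converge almost everywhere,
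so the law of $r+\xi$ converges. The characteristic function $\Gamma(1+\ii u)^2$ of $\xi$ does not vanish, and therefore the law of $r$ converges too. \qed

\section{The $q$-Toda chain}\label{S6}

We now prove Theorem \ref{T3}, in the notation of Subsection \ref{S24}. The factorisation used in Lemma \ref{L1} is no longer available. Its place is taken by a quantum Wronskian
relation, of the type known from the sinh-Gordon model \cite{Za,Lu}. We put $\delta=(\om_2-\om_1)/2$ and
\[
\fa(\la)=(-1)^N\frac{q(\la-\ii\om_1)}{q(\la+\ii\om_1)},\qquad\fb(\la)=\frac{q(\la-\ii\om_1/2)}{q(\la+\ii\om_1/2)},\qquad\hat t(\la)=\ii^{-N}t(\la+\ii\om_2/2).
\]

\subsection{The quantum Wronskian and the zeroes of $q$}

One can normalise $q$ so that
\begin{equation}\label{wron}
q\big(\la+\tfrac{\ii\Om}2\big)\,q\big(\la-\tfrac{\ii\Om}2\big)-(-1)^Nq(\la+\ii\delta)\,q(\la-\ii\delta)=1 .
\end{equation}
Indeed, write the first equation of \eqref{qbax} at $\la\pm\ii\om_2/2$, where $t$ equals $\ii^{\pm N}\hat t(\la)$, and eliminate $\hat t$. This shows that the left hand side of \eqref{wron} is $\ii\om_1$-periodic.
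It is bounded by iii), hence constant. Its second term decays at infinity when $|\Im\la|<\Om/2$, so the constant is $\lim|q(x+\ii\Om/2)|^2\ge0$.
If it were zero, $q$ would have the same finite $L^2$ norm on the lines $\Im\la=\delta$ and $\Im\la=\pm\Om/2$. As $q$ is bounded in the strip $|\Im\la|\le\Om/2$, its norm on the inner lines could not exceed this value.
But $q$ is real on $\R$, so by Plancherel's formula this norm increases strictly with $\Im\la\in[0,\Om/2)$. The constant is therefore positive.

Combining \eqref{wron} with the upper bounds iii), we get
\begin{equation}\label{qasym}
\ln|q(x+\ii y)|=b(2y-\Om)|x|+O(1),\qquad|x|\to\infty,
\end{equation}
for each fixed state, locally uniformly in $0<y<\Om$.

\begin{lemma}\label{L4}
The $\tau_j$ are real, and $q$ has no zero in $0<\Im\la\le\om_2+\om_1/2$. Moreover $|\fa|<1$ for $0<\Im\la\le\om_2/2$, $|\fb|\le1$ for $0\le\Im\la\le\om_2$, and
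\begin{equation}\label{top}
|\fa(x+\ii\om_2/2)|\le|\fb(x+\ii\Om/2)|\le2\kappa/\hat t(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=x+\ii\om_2/2$. Equation \eqref{wron} at $\la=x+\ii\om_1/2$ shows that $q(\mu)\ne0$. Put $u_+=q(\mu+\ii\om_1)/q(\mu)$ and $u_-=(-1)^Nq(\mu-\ii\om_1)/q(\mu)$.
The same equation and \eqref{qbax} become
\[
u_+-\overline{u_-}=|q(\mu)|^{-2},\qquad u_++u_-=\hat t(x)/\kappa .
\]
Both right hand sides are positive, the second by ii). It follows that
\begin{equation}\label{upm}
\Re u_+>\hat t(x)/2\kappa,\qquad|u_-|<|u_+| .
\end{equation}

By \eqref{qasym}, the number $n$ of zeroes of $q$ in the strip $\om_2/2\le\Im\la\le\om_2/2+\om_1$ is finite. Let $J(x)$ be the integral of $\ln|q(x+\ii y)|$ across this strip.
It is bounded at infinity, because the strip is symmetric about $y=\Om/2$. So there are arbitrarily large $X,X'$ at which $J'(-X)$ and $J'(X')$ are as small as we like.
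The argument principle gives
\[
2\pi n=J'(X')-J'(-X)-\big[\arg u_+\big]_{-X}^{X'} .
\]
The last term is less than $\pi$ in modulus by \eqref{upm}, so $n=0$.

So far the order of the periods played no role. By the dual statements, $q$ has no zero in $\om_1/2\le\Im\la\le\om_2+\om_1/2$, and $|\fb|<1$ on $\Im\la=\om_2$.
Hence $\fa$ and $\fb$ are holomorphic on the strips named in the lemma. They are bounded there by iii) and \eqref{qasym}. Their modulus is $1$ on $\R$, and less than $1$ on the upper edge.
The maximum principle gives the stated bounds. Then $tq=\kappa\,\ii^Nq(\la+\ii\om_1)(1+\fa)$ has no zero in $0<\Im\la\le\om_2/2$, which proves the first two claims.
Finally, $|\fb(x+\ii\Om/2)|=1/|u_+|$ and $|\fa(\mu)|=|\fb(x+\ii\delta)\fb(x+\ii\Om/2)|$, which gives \eqref{top}.
\end{proof}

\subsection{Estimates at large $N$}

From now on we assume the bound on the energy, so that $\sum|\tau_j|\le CN$ and $|\tau_j|\le C\ln N$. We call \emph{small} a function of $x+\ii y$ which is $\Oe$ uniformly in $x$ and locally uniformly in $y$.

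We have $\ln(\hat t(x)/2\kappa)\ge N(\pi|x|/\om_2-C)$. Hence the right hand side of \eqref{top} is at most $\ee^{-N}$ outside a fixed interval. The two constants theorem shows that $\fb$ is small for $0<y<\Om/2$,
that $\fa$ is small for $0<y<\om_2/2$, and that $|\fa(x+\ii y)|\le\ee^{-cNy}$ for $y$ near $0$. Writing $\fa=\ee^{\ii\theta}$ on $\R$, we deduce
\[
d:=\theta'=2\,\partial_y\ln|q(x+\ii y)|\,\big|_{y=\om_1}\ge cN .
\]
The ratio of the two terms in \eqref{wron} has modulus $|\fb(\la+\ii\om_2/2)\,\fb(\bar\la+\ii\om_2/2)|$. For $|\Im\la|<\om_2/2$, one of these factors is small and the other is at most one. Hence
\begin{equation}\label{wsmall}
q\big(\la+\tfrac{\ii\Om}2\big)\,q\big(\la-\tfrac{\ii\Om}2\big)-1\quad\text{is small for }|\Im\la|<\om_2/2 .
\end{equation}

We claim that $d=Nd_{\rho_N}+\Oe$. To see this, consider
\[
U(x,y)=\ln|q(x+\ii y)|-\sum_j\ln\big|\mathcal S\big(y-\ii(x-\tau_j)\big)\big|-\frac{N\nu}2\Big(y-\frac\Om2\Big).
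\]
It is harmonic for $0<y<\om_2+\om_1/2$, and bounded on closed substrips by \eqref{qasym} and \eqref{Sprop}. By \eqref{qbax}, \eqref{wsmall} and \eqref{Sprop},
\begin{itemize}
\item[a)] $U(x,y+\om_1)-U(x,y)=-\ln|1+\fa(x+\ii y)|$ is small for $0<y<\om_2/2$;
\item[b)] $U(x,y)+U(x,\Om-y)$ is small for $\om_1/2<y<\om_2+\om_1/2$.
\end{itemize}
Together, these show that the harmonic function $U(x,y)+U(x,\om_2-y)$ is small at $y=\om_2/4$ and $y=3\om_2/4$. By the maximum principle $U$ is small at $y=\om_2/2$.
It is also small at $y=\Om/2$ by b), and hence between these two lines. By b) it is then small at $y=\om_2/2+3\om_1/4>\om_1$. By repeated use of a), it is small on some line with $0<y<\om_1$.
So $U$ is small near $y=\om_1$, and so is its gradient. This is the claim.

Next, let $\cW(\la)=q(\la+\ii\om_1)q(\la-\ii\om_2)$ and $\cW^*(\la)=\overline{\cW(\bar\la)}$. By \eqref{wsmall}, $\cW-1$ is small for $|\Im\la|\le\om_1/4$.
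The dual of $\fa$ is $\wt\fa=\fa\,\cW/\cW^*$. On $\R$ it equals $\ee^{\ii\wt\theta}$, where $\wt\theta-\theta$ and its derivative are $\Oe$.
The real zeroes of $tq$ are the solutions of $\theta=(2n+1)\pi$, one for each $n\in\mathbb Z$, and those of $\wt tq$ are the solutions of $\wt\theta=(2n+1)\pi$. All are simple.
A zero of $q$ solves both equations with the same $n$. The remaining $N$ values of $n$ show that the $\wt\tau_j$ can be taken real and distinct, with $\wt\tau_j=\tau_j+\Oe$.

\subsection{Proof of Theorem \ref{T3}}

The product of the two equations \eqref{qbax} is
\[
q^2\,t\,\wt t=2\kappa\wt\kappa\,\varpi,\qquad\varpi=\tfrac12\cW(1+\fa)+\tfrac12\cW^*(1+\fa^{-1}).
\]
We apply Andr\'eief's identity as in Section \ref{S5}, using the combinations of $t(\ga)\ell(\ga-\tau_j)$, and of $\wt t(\ga)h_0(\ga-\wt\tau_l)$, whose coefficients add up to zero. For $\al\in\ii\R$ this gives
\[
\ee^{-\al\sum\wt\tau_l}I(\al)=C_5\big(\det(G+\one u)-\det G\big),\qquad G_{jl}=\int_\R\varpi(\ga)\,\ell(\ga-\tau_j)\,h_\al(\ga-\wt\tau_l)\,\dd\ga,
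\]
with $u=(\ee^{-\al\wt\tau_l})$ and $C_5$ independent of $\al$.

Move the contour to $\R\pm\ii\om_1/4$ in the two terms of $\varpi$. Each term vanishes at $\tau_j$, and their sum vanishes at $\wt\tau_l$. The two half residues at $\wt\tau_l$ add up to
\begin{equation}\label{res}
\ii\,\cW(\wt\tau_l)\big(1+\fa(\wt\tau_l)\big)\,\ell(\wt\tau_l-\tau_j),
\end{equation}
understood as a limit if $\wt\tau_l=\tau_j$. For $|x|\le C\ln N$ the formula for $d$, which may be differentiated, gives $d\le CN\ln N$ and $|d'|\le CN$. In particular distinct $\tau_j$ are at least $c/(N\ln N)$ apart.
It follows that \eqref{res} equals $d(\tau_j)\delta_{jl}+\Oe$. On the shifted contours each term of $\varpi$ is $\frac12+\Oe$, and the integral of $|\ell\,h_\al|$ is at most $C(1+|\tau_j-\wt\tau_l|)\le C\ln N$. Therefore
\[
G_{jl}=Nd_{\rho_N}(\tau_j)\,\delta_{jl}+R_\al(\tau_j-\tau_l)+\Oe .
\]
The kernel $R_\al$ grows at most linearly, and $\rho_N$ has bounded exponential moments. We apply Appendix \ref{AB} with the weight $1+|\la|$. It shows that $\ee^{-\al\sum\tau_j}I(\al)$ is a constant multiple of
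$\cM_{m_{\rho_N}}[R_\al;\ee^{-\al\mu}]+\Oe$. Since $R_0+T$ is affine (Appendix \ref{AC}), the minor at $\al=0$ equals $\cN_{\rho_N}$, which is at least $c$ by \eqref{lower}. This proves \eqref{main3}. The limit is taken
as in Section \ref{S5}. \qed

\section{Conclusion}

We have obtained the laws of the distance between neighbours and of the momentum in the infinite quantum Toda chain, at every coupling and in all states of finite energy per particle.
This settles the large $N$ behaviour of the separated integral \eqref{sovint}, normalised by its value at $\al=0$, and of its $q$-Toda counterpart. The oscillations of $q$ turned out to help.
After multiplication by the two Lagrange denominators, the weight $q^2$ becomes $1+\cos\theta$ up to exponentially small terms, and the integrals are computed by residues.

Several questions are left open. We have not treated joint laws on several sites, nor the Toda$_2$ chain, nor the regime of complex conjugate periods. It would also be interesting to find the
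walls which give the law of the distance in the $q$-Toda chain.

\appendix

\section{The ground state}\label{AA}

We prove Theorem \ref{T2}. The ground state has $k=0$. It is simple and positive, so it is an eigenstate, and its roots $\tau_1<\dots<\tau_N$ are symmetric about $0$. A trial function
$\prod_jf(x_j-j\nu)$ shows that its energy is $O(N)$.

Let $N\ge N_0$ and write $\theta(\tau_{j+1})-\theta(\tau_j)=2\pi n_j$, with integers $n_j\ge1$. We show that all $n_j$ equal $1$. Keep $N$ fixed and let $L$ increase from $N\nu$. The ground state, and with it the $\tau_j$,
depends continuously on $L$. By \eqref{dexact} and \eqref{small}, $n_j$ differs from a continuous function of $L$ by $\Oe$, uniformly in $L$. So $n_j$ does not depend on $L$.

For large $L$ put $y_j=x_j-3j\ln L$ and $L'=L-3N\ln L$. Use the free fermion trial function $\prod_{j<l}\sin(\pi(y_l-y_j)/L')$ on $y_1<\dots<y_N<y_1+L'$, extended by zero.
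Its potential energy is at most $NL^{-3}$. Since $N\sum\tau_j^2=\sum_{j<l}(\tau_l-\tau_j)^2$, we get
\[
\sum_{j<l}(\tau_l-\tau_j)^2\le(1+o(1))\Big(\frac{2\pi}L\Big)^2\sum_{j<l}(l-j)^2,\qquad L\to\infty .
\]
In particular $\tau_j\to0$. Then \eqref{dexact} gives $(L+O(1))(\tau_l-\tau_j)=2\pi(n_j+\dots+n_{l-1})$, and the inequality forces $n_j=1$ for all $j$.

We return to $L=N\nu$. The number of roots in an interval $I\subset[\tau_1,\tau_N]$ differs from $\int_Id/2\pi$ by at most one. As $d\ge cN$, the roots stay bounded. By \eqref{dform},
every limit point $(\Lambda,\rho)$ of $(\tau_N,\rho_N)$ solves \eqref{suth} and has $d_\rho\ge c$.

It remains to prove uniqueness. Let $(\Lambda,\rho)$ and $(\Lambda',\rho')$ be two solutions with $\Lambda\le\Lambda'$. Since $T$ is even,
\[
0=\int\rho\,(d_{\rho'}-2\pi\rho')=\int\rho'\,(d_\rho-2\pi\rho)=\int_{\Lambda<|\la|<\Lambda'}\rho'\,d_\rho ,
\]
so $\Lambda=\Lambda'$. Then $\sigma=\rho-\rho'$ has mass zero and satisfies $2\pi\int\sigma^2=\int\sigma\,(T*\sigma)$. The right hand side is not positive, by \eqref{cnd}. Hence $\rho=\rho'$. \qed

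\section{Fredholm series}\label{AB}

\subsection{Algebraic identities}

For $m=\sum_j\delta_{\tau_j}/d_j$ with $d_j>0$, one has $\cD_m[K]=\det[d_j\delta_{jl}+K(\tau_j,\tau_l)]/\prod_jd_j$. The kernel $u(\mu)$ has rank one, so $\cM_m[K;u]$ is linear in $u$. For a constant $a$ this gives
\begin{equation}\label{rankone}
\cD_m[K+a]=\cD_m[K]+a\,\cM_m[K;1],\qquad\cM_m[K+a;u]=\cM_m[K;u].
\end{equation}
Write a bilinear form $Z$ in the unimodular basis $e_1-e_N,\dots,e_{N-1}-e_N,e_N$. One sees that $\det(Z+\one\one^t)-\det Z$ is the determinant of its restriction to the vectors of sum zero.
Hence $\cM_m[K;1]$ does not change when $f(\la)+g(\mu)$ is added to $K$. By \eqref{cnd}, the matrix $-T(\tau_j-\tau_l)$ is positive semi-definite on these vectors. Therefore
\begin{equation}\label{lower}
\cM_m[-T;1]\ge\cM_m[0;1]=m(\R).
\end{equation}

\subsection{Continuity}

Let $W\ge1$ be a continuous weight. Suppose that $|K(\la,\mu)|\le CW(\la)W(\mu)$ and $\int W^2\dd m\le C$. By Hadamard's inequality, the $n$th term of \eqref{fred} is at most $C^{2n}n^{n/2}/n!$.
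By multilinearity, $\cD_m[K]$ changes by $O(\epsilon)$ when $K$ is changed by $O(\epsilon)$, or when $m$ is multiplied by $1+O(\epsilon)$.
Suppose further that $K$ is continuous, that $m_N\to m$ weakly, and that $W^2$ is uniformly integrable for the $m_N$. Then each term of the series converges, and $\cD_{m_N}[K]\to\cD_m[K]$.

\section{Special functions}\label{AC}

\subsection{The Toda kernels}

On the lines $\R\pm\ii/2$ one has $h_\al(x\pm\ii/2)=-2\ee^{\pm\ii\al/2}\ee^{\al x}/(1+\ee^{2\pi x})$. The primitive of this function which vanishes at $+\infty$ is bounded, locally uniformly on
$\{0\le\Re\al<2\pi,\ \al\ne0\}$. An integration by parts shows that $R_\al(\la)$ extends continuously to this set and is bounded in $\la$, locally uniformly in $\al$.
For real $\al$, pushing the two contours to $\pm\ii\infty$ gives \eqref{series}. Subtracting $1/n$ from each $1/(n\pm\ii\la)$ in that series yields
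\begin{equation}\label{smallalpha}
R_\al(\la)=-2\ln\al-2\ga_E-T(\la)+o(1),\qquad\al\downarrow0 .
\end{equation}
The integral representation of $\Gamma'/\Gamma$ gives
\begin{equation}\label{cnd}
T(\la)=T(0)+2\int_0^\infty(1-\cos\la s)\,\jmath(s)\,\dd s,\qquad\jmath>0,
\end{equation}
with $\jmath(s)=1/(\ee^s-1)$.

\subsection{The double sine function and the $q$-Toda kernels}

We use the symmetric normalisation, which differs from that of \cite{BKP1}. For $0<\Re z<\Om$,
\[
\ln\mathcal S(z)=\int_0^\infty\frac{\dd s}s\Big(\frac{\sinh((\Om/2-z)s)}{2\sinh(\om_1s/2)\sinh(\om_2s/2)}-\frac{\Om-2z}{\om_1\om_2s}\Big).
\]
Its standard properties are
\begin{equation}\label{Sprop}
\frac{\mathcal S(z+\om_1)}{\mathcal S(z)}=2\sin\frac{\pi z}{\om_2},\qquad\mathcal S(z)\mathcal S(\Om-z)=1,\qquad\ln|\mathcal S(y-\ii x)|=\frac{\pi(2y-\Om)|x|}{2\om_1\om_2}+O(1).
\end{equation}
The kernel $T$ of \eqref{qkernels} is Lipschitz, and it satisfies \eqref{cnd} with
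\[
\jmath(s)=\frac{\cosh((\om_2-\om_1)s/2)}{2\sinh(\om_1s/2)\sinh(\om_2s/2)}=\frac12\Big(\coth\frac{\om_1s}2\coth\frac{\om_2s}2-1\Big).
\]
Finally, $R_0''(\la)=-\fint\ell'(x-\la)h_0'(x)\,\dd x$, and residues give
\[
\int_{\R\pm\ii0}\frac{(\pi/\om)^2\,\ee^{\ii sx}}{\sinh^2(\pi x/\om)}\,\dd x=-\pi s\Big(\coth\frac{\om s}2\mp1\Big).
\]
By Parseval's formula, $R_0''(\la)=-2\int_0^\infty s^2\jmath(s)\cos\la s\,\dd s=-T''(\la)$. Hence $R_0+T$ is affine.

\begin{thebibliography}{99}

\bibitem{An} D. An, {\it Complete set of eigenfunctions of the quantum Toda chain.} Lett. Math. Phys. {\bf 87} (2009), 209--223.

\bibitem{Ba} O. Babelon, {\it On the quantum inverse problem for the closed Toda chain.} J. Phys. A {\bf 37} (2004), 303--316.

\bibitem{BKP1} O. Babelon, K.K. Kozlowski, V. Pasquier, {\it Baxter operator and Baxter equation for $q$-Toda and Toda$_2$ chains.} arXiv preprint, March 2018.

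\bibitem{BKP2} O. Babelon, K.K. Kozlowski, V. Pasquier, {\it Solution of Baxter equation for the $q$-Toda and Toda$_2$ chains by NLIE.} arXiv:1804.01749.

\bibitem{BGK} G. Borot, A. Guionnet, K.K. Kozlowski, {\it Asymptotic expansion of a partition function related to the sinh-model.} arXiv:1412.7721.

\bibitem{dB} N.G. de Bruijn, {\it The roots of trigonometric integrals.} Duke Math. J. {\bf 17} (1950), 197--226.

\bibitem{Ga} M. Gaudin, {\it Sur la loi limite de l'espacement des valeurs propres d'une matrice al\'eatoire.} Nucl. Phys. {\bf 25} (1961), 447--458.

\bibitem{GP} M. Gaudin, V. Pasquier, {\it The periodic Toda chain and a matrix generalization of the Bessel function recursion relations.} J. Phys. A {\bf 25} (1992), 5243--5252.

\bibitem{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, {\it On a Gauss--Givental representation of quantum Toda chain wave function.} Int. Math. Res. Not. (2006), 96489.

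\bibitem{Gi} A. Givental, {\it Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture.} Amer. Math. Soc. Transl. Ser. 2 {\bf 180} (1997), 103--115.

\bibitem{Gu} M.C. Gutzwiller, {\it The quantum mechanical Toda lattice II.} Ann. Phys. {\bf 133} (1981), 304--331.

\bibitem{KL} S. Kharchev, D. Lebedev, {\it Integral representations for the eigenfunctions of quantum open and periodic Toda chains from the QISM formalism.} J. Phys. A {\bf 34} (2001), 2247--2258.

\bibitem{KLS} S. Kharchev, D. Lebedev, M. Semenov-Tian-Shansky, {\it Unitary representations of $U_q(\mathfrak{sl}(2,\R))$, the modular double and the multiparticle $q$-deformed Toda chains.} Comm. Math. Phys. {\bf 225} (2002), 573--609.

\bibitem{KBI} V.E. Korepin, N.M. Bogoliubov, A.G. Izergin, {\it Quantum inverse scattering method and correlation functions.} Cambridge University Press (1993).

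\bibitem{Ko13} K.K. Kozlowski, {\it Aspects of the inverse problem for the Toda chain.} J. Math. Phys. {\bf 54} (2013), 121902.

\bibitem{Ko15} K.K. Kozlowski, {\it Unitarity of the SoV transform for the Toda chain.} Comm. Math. Phys. {\bf 334} (2015), 223--273.

\bibitem{KoH} K.K. Kozlowski, {\it Asymptotic analysis and quantum integrable models.} arXiv:1508.06085.

\bibitem{KT} K.K. Kozlowski, J. Teschner, {\it TBA for the Toda chain.} arXiv:1006.2906.

\bibitem{Le} A. Lenard, {\it Momentum distribution in the ground state of the one-dimensional system of impenetrable bosons.} J. Math. Phys. {\bf 5} (1964), 930--943.

\bibitem{Lu} S. Lukyanov, {\it Finite temperature expectation values of local fields in the sinh-Gordon model.} Nucl. Phys. B {\bf 612} (2001), 391--412.

\bibitem{NS} S. Negro, F. Smirnov, {\it On one-point functions for sinh-Gordon model at finite temperature.} Nucl. Phys. B {\bf 875} (2013), 166--185.

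\bibitem{NPT} G. Niccoli, H. Pei, V. Terras, {\it Correlation functions by separation of variables: the XXX spin chain.} SciPost Phys. {\bf 10} (2021), 006.

\bibitem{RS} M. Reed, B. Simon, {\it Methods of modern mathematical physics IV.} Academic Press (1978).

\bibitem{SS} G. Schrader, A. Shapiro, {\it On $b$-Whittaker functions.} arXiv:1806.00747.

\bibitem{Sk} E.K. Sklyanin, {\it The quantum Toda chain.} Lect. Notes in Phys. {\bf 226} (1985), 196--233.

\bibitem{Sm} F.A. Smirnov, {\it Structure of matrix elements in the quantum Toda chain.} J. Phys. A {\bf 31} (1998), 8953--8971.

\bibitem{Sp} H. Spohn, {\it Hydrodynamic equations for the Toda lattice.} arXiv:2101.06528.

\bibitem{Su} B. Sutherland, {\it A brief history of the quantum soliton with new results on the quantization of the Toda lattice.} Rocky Mountain J. Math. {\bf 8} (1978), 413--428.

\bibitem{Za} Al.B. Zamolodchikov, {\it On the thermodynamic Bethe ansatz equation in the sinh-Gordon model.} J. Phys. A {\bf 39} (2006), 12863--12887.

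\end{thebibliography}
\end{document}
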